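\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Lk}{\mathcal{L}_{\mathrm{kin}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Dynamical C*-algebras have neither vacuum states\\ nor Fock representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
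\maketitle

\begin{abstract}
The dynamical C*-algebras of Buchholz and Fredenhagen assign a Haag--Kastler net to every polynomial Lagrangian of a scalar field. They turn the existence problem of interacting quantum field theory into the search for vacuum states on a given algebra. It is shown that such states do not exist, for any Lagrangian and in any spacetime dimension $d\geq 2$. In fact, these algebras have no representation on a separable Hilbert space, none in which the spatial translations act continuously, and none in which the scattering operators depend continuously on the coupling constants. In particular, the Fock representation of the free field does not extend to them. The proof rests on pairs of smooth interactions which are related by a field shift that blows up on a light front. Quartic interactions suffice, and so do convex interactions of degree six. If the leading coupling of the theory is not allowed to vanish anywhere, the obstruction disappears, but the defining relations are then solved by free fields.

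\medskip\noindent
\textbf{Keywords:} dynamical C*-algebras $\cdot$ vacuum states $\cdot$ local scattering operators $\cdot$ singular field shifts
\end{abstract}

\section{Introduction}

We study in this article the representations of the dynamical C*-algebras introduced by Buchholz and Fredenhagen \cite{BF19}. Given the Lagrangian $\Lc$ of a scalar field on $d$-dimensional Minkowski space $\Mc$, the algebra $\fA_\Lc$ is generated by unitaries $S(F)$, the local scattering operators. They are labelled by functionals of a classical field $\phi$,
\begin{equation}\label{e.F}
F[\phi]=c-\sum_{j=1}^n\int\! dx\, g_j(x)\,\phi(x)^j ,
\end{equation}
where $c\in\RR$ and the $g_j$ are real test functions. The unitaries are subject to an integrated form of the Schwinger--Dyson equation and to Bogoliubov's causal factorization rule \cite{BS}. Both relations are abstracted from renormalized perturbation theory \cite{EG}, and they yield a local, Poincar\'e covariant net for every $\Lc$ and every $d$.

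What remained open is whether $\fA_\Lc$ has states of physical interest, above all a vacuum. In \cite[Sec.~3.2]{BF19} this is called the ``remaining fundamental problem of constructive quantum field theory'', cf.\ also \cite[Sec.~3]{BF23}. For the $\phi^4$ interaction the answer was expected to be positive if $d=2,3$, in view of the constructive results \cite{GJ}, whereas the triviality theorems \cite{Ai,Fr} pointed to a negative answer if $d\geq4$. For the Lagrangian $\Lc_0$ of a free field, the algebra contains the Weyl operators, and one may ask whether their Fock representation extends to all of $\fA_{\Lc_0}$. This form of the problem is posed in \cite[Sec.~5]{BF21}. It is proved there that such an extension exists for the algebra generated by the at most quadratic functionals, kinetic terms included. Beyond that, local scattering operators have been constructed for special families of interactions in two dimensions \cite{BFR,Sch}.

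We solve both problems here. The answer is negative, and it depends neither on the Lagrangian nor on the dimension. The algebra $\fA_\Lc$ has no vacuum state, no positive energy representation, and no representation whatsoever on a separable Hilbert space. The same is true of the enlarged algebras of \cite{BF21,BDFR}. No regularity assumption on the map $F\mapsto S(F)$ enters in these statements.

The mechanism can be seen in an example. Let $u=x_0-x_1$, $v=x_0+x_1$, let $b$ be a smooth non-increasing function which vanishes for $v\geq0$, and put $\tau=u-b(v)$. The two interaction potentials
\begin{equation}
12\,|b'(v)|\,\big(\tau^2\phi^4-2\phi^3\big)\qquad\text{and}\qquad 12\,|b'(v)|\,\big(\tau^2\phi^4+2\phi^3\big)
\end{equation}
have smooth coefficients and vanish for $v\geq0$. In the region $\tau<0$, the shift $\phi\mapsto\phi+\tau^{-2}$ transforms the corresponding Lagrangians into each other, up to a divergence and a field independent term. This region contains the entire past of the wedge $u<0<v$. So, after introducing suitable cutoffs, the defining relations force the quotient of the two scattering operators to shift the free field in the wedge by $u^{-2}$. It is well known that shifts by non-normalizable solutions lead out of Fock space, cf.\ for example \cite{Ro}. In the dynamical algebra, however, this shift is induced by a unitary element. We will show that the singularity can be made as strong as one pleases, and thereby adapted to any given representation.

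The effect is not caused by potentials which are unbounded from below. It also occurs for non-negative, convex potentials. The singular shifts then oscillate, in a manner reminiscent of the non-continuable solutions of anharmonic oscillators with time dependent coupling found by Coffman and Ullrich \cite{CU}. What matters is that the leading coefficient of the potential may vanish. If one forbids this, vacuum states do exist in all dimensions. But, as we shall see, their existence then says nothing about interaction.

The article is organized as follows. In Sec.~2 we construct the classical interactions and their singular shifts. Section~3 recalls the dynamical algebras and isolates a substructure which is common to all Lagrangians. In Sec.~4 we show that the singular shifts are induced by elements of the algebra, and in Sec.~5 we derive the main theorem from this fact. Section~6 deals with perturbations which preserve the leading coupling. The article closes with brief conclusions and an appendix containing an elementary construction.

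\section{Classical field theory}

Let $\Mc\simeq\RR^d$, $d\geq2$, be Minkowski space with metric $x_0^2-\bm x^2$, and let $J_-$ denote the causal past. All functions are real. We write $\Fc$ for the vector space of functionals \eqref{e.F}, with $g_j\in\Dc(\Mc)$ and arbitrary $n$, defined on smooth fields $\phi$. The polynomial $U(x,z)=\sum_{j\geq1}g_j(x)z^j$ is called the \emph{potential} of $F$, and $\supp F$ is the union of the supports of the $g_j$. The linear functionals are $L_f[\phi]\doteq\langle f,\phi\rangle\doteq\int\!dx\,f(x)\phi(x)$. We say that $P\in\Fc$ \emph{succeeds} $Q\in\Fc$ if $\supp P\cap J_-(\supp Q)=\emptyset$. Since the supports are compact, this means that they are separated by a Cauchy surface, with $\supp P$ in its future.

We consider the Lagrangians
\begin{equation}\label{e.L}
\Lc(x)[\phi]=\tfrac12\,\partial_\mu\phi(x)\,\partial^\mu\phi(x)-V(\phi(x)) ,
\end{equation}
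where $V$ is any real polynomial. The cases $V(z)=m^2z^2/2$ and $V=0$ are denoted by $\Lc_0$ and $\Lk$, respectively. For $\phi_0\in\Dc(\Mc)$ we put $F^{\phi_0}[\phi]\doteq F[\phi+\phi_0]$. The corresponding variation of the action is the element of $\Fc$ given by
\begin{equation}\label{e.dL}
\delta\Lc(\phi_0)[\phi]=-\int\!dx\,\big(\phi\,\square\phi_0+\tfrac12\phi_0\,\square\phi_0+V(\phi+\phi_0)-V(\phi)\big).
\end{equation}

Our argument can be carried out within either of the following two subsets of $\Fc$.
\begin{itemize}
\item $\Cc_+$ consists of the functionals of degree at most four for which $g_4\geq0$ and $g_3$ vanishes wherever $g_4$ does.
\item $\Cc_-$ consists of the functionals of degree at most six for which $z\mapsto U(x,z)$ is convex for every $x$.
\end{itemize}
Both sets contain all affine functionals. They are stable under addition, shifts of the field, translations, and multiplication of the potential by non-negative smooth functions. The functionals in $\Cc_\sigma$, $\sigma=\pm$, having support in a region $\Oc$ form the set $\Cc_\sigma(\Oc)$.

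The singular shifts will be built from functions of one variable.

\medskip\noindent
\textbf{Definition:} A \emph{profile} of sign $\sigma$ is a smooth function $w$ on $(-\infty,0)$ such that
\begin{itemize}
\item[(a)] $w''=0$ on $(-\infty,-2]$, $\ w$ has no zeros in $\supp w''$, and $\sigma\,w\,w''\geq0$;
\item[(b)] for each integer $j\geq2$ the function $w''/w^j$, put equal to $0$ outside $\supp w''$ and on $[0,\infty)$, is smooth on $\RR$.
\end{itemize}

If $w$ is a profile, so is $aw$ for any real $a\neq0$, and it has the same sign. It is essential that profiles can grow arbitrarily fast at the origin. To state this fact we fix the intervals
\[
I_k\doteq\big(-2^{-k},\,-\tfrac34\,2^{-k}\big),\qquad k=1,2,\dots
\]

\begin{lemma}\label{l.profile}
Given a sign $\sigma$ and positive numbers $M_k$, there is a profile $w$ of sign $\sigma$ whose derivative has on each $I_k$ a constant value $w'_k$ with $|w'_k|\geq M_k$.
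\end{lemma}

The proof is given in the appendix. We now fix a length $\rho>0$, which may be arbitrarily small, and use the coordinates
\[
t=x_0/\rho,\qquad u=(x_0-x_1)/\rho,\qquad v=(x_0+x_1)/\rho,\qquad y=(x_2,\dots,x_{d-1})/\rho .
\]
If $d=2$, all references to $y$ are to be ignored. The functions $t=(u+v)/2$, $u$ and $v$ do not decrease along future directed causal curves. Let $b$ be a smooth non-increasing function with $b(v)=1$ for $v\leq-1$ and $b(v)=0$ for $v\geq0$. Given a profile $w$ of sign $\sigma$, we put
\begin{equation}
\tau\doteq u-b(v),\qquad \psi\doteq w(\tau).
\end{equation}
The field $\psi$ is smooth on the open set $\{\tau<0\}$, which contains the half space $\{u<0\}$. There it satisfies
\begin{equation}
\square\psi=-4\rho^{-2}\,b'(v)\,w''(\tau),\qquad \sigma\,\psi\,\square\psi\geq0 .
\end{equation}
By property (b), the functions
\[
r_j\doteq-4\rho^{-2}\,b'(v)\,(w''/w^j)(\tau),\qquad j\geq2,
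\]
are smooth on all of $\Mc$. Like $\square\psi$, they vanish outside the set
\[
\Sigma\doteq\{-1\leq v\leq0,\ -2\leq u\leq1\},
\]
on which $t\geq-3/2$. We define the potential
\begin{equation}\label{e.U}
U(x,z)\doteq
\begin{cases}
-r_2(x)\,z^3+\tfrac12\,r_3(x)\,z^4 & \text{if }\sigma=+,\\[1mm]
-\tfrac52\,r_3(x)\,z^4+3\,r_4(x)\,z^5-r_5(x)\,z^6 & \text{if }\sigma=-.
\end{cases}
\end{equation}
It differs from $0$ only at points where $\tau<0$ and $\square\psi\neq0$. At these points $r_j=\square\psi/\psi^j$, so
\[
U(x,z)=-\psi\,\square\psi\ R_\sigma(z/\psi),\qquad R_+(s)\doteq s^3-\tfrac12s^4,\qquad R_-(s)\doteq\tfrac52s^4-3s^5+s^6 .
\]
Thus for $\sigma=+$ the quartic coefficient of $U$ is strictly positive at these points. For $\sigma=-$ the potential is convex and non-negative, since $R_-''(s)=30s^2(1-s)^2$ and $R_-(0)=R_-'(0)=0$. Both polynomials satisfy $R_\sigma(1+s)=R_\sigma(-s)+s+\frac12$. This gives the basic identity
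\begin{equation}\label{e.mirror}
U(x,z+\psi)+z\,\square\psi=U(x,-z)-\tfrac12\,\psi\,\square\psi\qquad\text{on }\{\tau<0\}.
\end{equation}

It remains to localize these data. Let $p$ be the point with $u=0$, $v=1$, $y=0$, and let
\[
\Kc\doteq J_-(p)\cap\{t\geq-3\},\qquad \Oc_0\doteq\{|x_0|+|\bm x|<8\rho\}.
\]
On $\Kc$ one has $u\leq0$ and $|y|\leq7/2$. The double cone $\Oc_0$ contains the compact sets $\Kc$ and $\Sigma\cap\{|y|\leq5\}$. Moreover, $\tau<0$ on $\Kc\cap\{t\leq-2\}$, because there either $u<0$, or $u=0$ and $v\leq-4$. We choose smooth cutoff functions, independently of $w$, as follows:
\begin{itemize}
\item $\eta(y)\geq0$ is equal to $1$ for $|y|\leq4$ and to $0$ for $|y|\geq5$;
\item $\kappa(t)$ is equal to $0$ for $t\leq-3$ and to $1$ for $t\geq-2$;
\item $\zeta\in\Dc(\Oc_0\cap\{\tau<0\})$ is equal to $1$ in a neighborhood of $\Kc\cap\{t\leq-2\}$.
\end{itemize}
Then $f\doteq\zeta\,\big(\kappa\,\square\psi-\square(\kappa\psi)\big)$ is a test function with support in $\Oc_0\cap\{-3\leq t\leq-2\}$. We assign to the profile $w$ the two functionals
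\begin{equation}\label{e.FG}
F[\phi]\doteq-\int\!dx\ \eta(y)\,U(x,\phi(x)),\qquad G[\phi]\doteq F[-\phi]+L_f[\phi].
\end{equation}
Both belong to $\Cc_\sigma(\Oc_0)$. Their effects will be compared in the open region
\begin{equation}
\Wc\doteq\big(\text{interior of }J_-(p)\big)\cap\{v>0,\ t>-2\}\ \subset\ \Kc .
\end{equation}
In $\Wc$ one has $u<0$ and $\psi=w(u)$. The next lemma says that, as seen from this region, $F$ and $G$ differ by a shift of the field.

\begin{lemma}\label{l.classical}
Let $h\in\Dc(\Wc)$.
\begin{itemize}
\item[(i)] $L_h$ succeeds both $F$ and $G$.
\item[(ii)] There is some $\phi_0\in\Dc(\Oc_0)$, coinciding with $\psi$ on $\supp h$, such that $F^{\phi_0}+\delta\Lk(\phi_0)-G$ succeeds $L_h$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The supports of $F$ and $G$ lie in the set $\{v\leq0\}\cup\{t\leq-2\}$. This set contains its own causal past and does not meet $\Wc$.

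(ii) The set $J_-(\supp h)\cap\{t\geq-3\}$ is a compact subset of $\Kc\cap\{u<0\}$. Let $\xi\in\Dc(\Oc_0\cap\{u<0\})$ be equal to $1$ in a neighborhood of it, and put $\phi_0\doteq\xi\kappa\psi$. This test function coincides with $\psi$ on $\supp h$. The potentials of $F^{\phi_0}+\delta\Lk(\phi_0)$ and of $G$ are, respectively,
\[
\eta\,\big(U(x,z+\phi_0)-U(x,\phi_0)\big)+z\,\square\phi_0\qquad\text{and}\qquad \eta\,U(x,-z)-z\,f .
\]
We must show that they agree in a neighborhood of each point $x\in J_-(\supp h)$.

If $t>-2$ at $x$, then $\eta=1$, $\phi_0=\psi$ and $f=0$ near $x$. The assertion follows from \eqref{e.mirror} and its special case $U(x,\psi)=-\frac12\psi\,\square\psi$. If $-3\leq t\leq-2$, then $U=0$, $\square\psi=0$ and $\xi=\zeta=1$ near $x$, so $\square\phi_0=\square(\kappa\psi)=-f$. If $t<-3$, both potentials vanish near $x$.
\end{proof}

\section{The dynamical algebra}

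We recall the definition given in \cite[Sec.~3]{BF19}.

\medskip\noindent
\textbf{Definition:} The dynamical algebra $\fA_\Lc$ is the universal C*-algebra generated by unitaries $S(P)$, $P\in\Fc$, with $S(c)=e^{ic}1$ for the constant functionals, subject to the relations
\begin{itemize}
\item[(i)] $S(P^{\phi_0}+\delta\Lc(\phi_0))=S(\delta\Lc(\phi_0))\,S(P)=S(P)\,S(\delta\Lc(\phi_0))$ \ for $\phi_0\in\Dc(\Mc)$;
\item[(ii)] $S(P+N)\,S(N)^{-1}S(Q+N)=S(P+Q+N)$ \ for any $N\in\Fc$, if $P$ succeeds $Q$.
\end{itemize}
The local algebra $\fA_\Lc(\Oc)$ is generated by the $S(P)$ with $\supp P\subset\Oc$. The translations act by automorphisms, $\alpha_x(S(P))=S(P_x)$, where $P_x$ is the translated functional. Representations are understood to be unital and to act on non-zero Hilbert spaces.

\medskip\noindent
\textbf{Remark:} In \cite{BF21} and, for a scalar field on Minkowski space, in \cite{BDFR}, one puts $S(\delta\Lc(\phi_0))=1$ and adds further generators and relations. In each case relations (i) and (ii) hold for the functionals in $\Fc$. So every representation of these algebras gives rise to a representation of $\fA_\Lc$, and our negative results apply to them as well.

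\medskip
Only a small part of this structure will be needed, and this part does not depend on $\Lc$.

\medskip\noindent
\textbf{Definition:} Let $\Oc$ be an open double cone and let $\sigma=\pm$. A \emph{local system} on $\Cc_\sigma(\Oc)$ is a map $T$ from this set to the unitaries on a Hilbert space $\Hc\neq\{0\}$, with $T(0)=1$ and $T(P+c)=e^{ic}\,T(P)$, such that for $P,Q,N\in\Cc_\sigma(\Oc)$
\begin{align}
T(P^{\phi_0}+\delta\Lk(\phi_0))&=T(\delta\Lk(\phi_0))\,T(P) &&\text{if }\phi_0\in\Dc(\Oc),\label{e.T1}\\
T(P+N)\,T(N)^{-1}\,T(Q+N)&=T(P+Q+N) &&\text{if $P$ succeeds $Q$.}\label{e.T2}
\end{align}

Local systems are obtained by switching off the potential $V$ in $\Oc$ and passing to Bogoliubov's relative scattering operators, as in \cite[Sec.~5]{BF19}. Let $\chi_0\in\Dc(\RR)$ be equal to $1$ on the time interval covered by $\Oc$. Let $\chi_1\in\Dc(\RR^{d-1})$ be equal to $1$ in a neighborhood of the spatial projection of the compact set $J_-(\overline\Oc)\cap\{x_0\in\supp\chi_0\}$. Both functions are to have values in $[0,1]$. With $\chi(x)\doteq\chi_0(x_0)\chi_1(\bm x)$ we put
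\begin{equation}\label{e.B}
B[\phi]\doteq\int\!dx\,\chi(x)\,V(\phi(x)),\qquad S_B(P)\doteq S(B)^{-1}S(B+P).
\end{equation}
In the following, continuity of maps on spaces of test functions means sequential continuity. Continuity of operator valued maps refers to the strong topology; on unitaries it agrees with the weak one.

\begin{lemma}\label{l.reduction}
Let $\pi$ be a representation of $\fA_\Lc$.
\begin{itemize}
\item[(i)] $T(P)\doteq\pi(S_B(P))$ is a local system on $\Cc_\sigma(\Oc)$, for either sign $\sigma$.
\item[(ii)] If $\supp P\subset\Oc$, then $\alpha_{\bm x}(S_B(P))=S_B(P_{\bm x})$ for all sufficiently small spatial translations $\bm x$.
\item[(iii)] If $\Lc=\Lc_0$ and $g\mapsto\pi(S(L_g))$ is continuous on $\Dc(\Mc)$, then $h\mapsto T(L_h)$ is continuous on $\Dc(\Oc)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\phi_0\in\Dc(\Oc)$ we have $\chi=1$ on $\supp\phi_0$, so \eqref{e.dL} gives $B^{\phi_0}+\delta\Lc(\phi_0)=B+\delta\Lk(\phi_0)$. Since $S(\delta\Lc(\phi_0))$ is central, it follows that
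\[
S_B(P^{\phi_0}+\delta\Lk(\phi_0))=S(\delta\Lc(\phi_0))\,S_B(P).
\]
Together with its special case $P=0$, this is \eqref{e.T1}. Equation \eqref{e.T2} is the factorization relation with $N$ replaced by $N+B$. The rule for constants holds because they have empty support.

(ii) For small $\bm x$, the support of $B_{\bm x}-B$ does not meet $J_-(\overline\Oc)$, and $\supp P_{\bm x}\subset\Oc$. Hence $B_{\bm x}-B$ succeeds $P_{\bm x}$, which gives
\[
S(B_{\bm x})\,S(B)^{-1}S(B+P_{\bm x})=S(B_{\bm x}+P_{\bm x}).
\]
Multiplication by $S(B_{\bm x})^{-1}$ from the left yields the assertion.

(iii) Let $K\doteq\square+(1-\chi)m^2$, and let $\varphi$ be the solution of $K\varphi=h$ with support in $J_-(\supp h)$. It is smooth and depends linearly and continuously on $h$ \cite[Sec.~3.4]{BGP}. Choose a time $t_0$ earlier than $\supp\chi_0$, and a smooth function $\theta(x_0)$ which is equal to $1$ for $x_0\geq t_0$ and to $0$ for $x_0\leq t_0-1$. Then $\phi_0\doteq\theta\varphi$ and $g\doteq h-K\phi_0$ are test functions, and $g$ has support in $\{x_0\leq t_0\}$. One has
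\[
(B+L_h)^{\phi_0}+\delta\Lc_0(\phi_0)=B+L_g+c ,
\]
where $\phi_0$, $g$ and the constant $c$ depend continuously on $h$. Since $B$ succeeds $L_g$, we obtain $S_B(L_h)=e^{ic}\,S(\delta\Lc_0(\phi_0))^{-1}S(L_g)$. The functional $\delta\Lc_0(\phi_0)$ is affine, with coefficients depending continuously on $\phi_0$, so the statement follows.
\end{proof}

\section{Singular shifts of the field}

The dynamical relation refers only to shifts by test functions. Causal factorization allows one to go beyond them, because the response to a source depends only on the interaction in the past of that source. We first check that this familiar fact holds within the restricted sets $\Cc_\sigma$.

\begin{lemma}\label{l.retarded}
Let $T$ be a local system on $\Cc_\sigma(\Oc)$, let $h\in\Dc(\Oc)$, and let $H_1,H_2\in\Cc_\sigma(\Oc)$. If $H_1-H_2$ succeeds $L_h$, then
\[
T(H_1)^{-1}\,T(H_1+L_h)=T(H_2)^{-1}\,T(H_2+L_h).
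\]
\end{lemma}

\begin{proof}
Constant terms cancel on either side, so we may assume that $H_1$ and $H_2$ have none. Let $0\leq\theta\leq1$ be a smooth function which is equal to $1$ in a neighborhood of $J_-(\supp h)$ and vanishes on $\supp(H_1-H_2)$. Multiplying the potential of $H_1$ or of $H_2$ by $\theta$ gives one and the same functional $N\in\Cc_\sigma(\Oc)$. The functionals $H_i-N$ belong to $\Cc_\sigma(\Oc)$ and succeed $L_h$. By \eqref{e.T2},
\[
T(H_i)\,T(N)^{-1}\,T(N+L_h)=T(H_i+L_h),\qquad i=1,2 .
\]
Thus both sides of the asserted equality coincide with $T(N)^{-1}T(N+L_h)$.
\end{proof}

\begin{proposition}\label{p.inner}
Let $T$ be a local system on $\Cc_\sigma(\Oc_0)$. Let $w$ be a profile of sign $\sigma$, with associated field $\psi$ and functionals $F,G$. Then the unitary $D\doteq T(G)\,T(F)^{-1}$ satisfies
\begin{equation}\label{e.inner}
D\,T(L_h)\,D^{-1}=e^{i\langle h,\psi\rangle}\,T(L_h)\qquad\text{for all }h\in\Dc(\Wc).
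\end{equation}
\end{proposition}

\begin{proof}
Given $h$, choose $\phi_0$ as in Lemma \ref{l.classical} and put $H\doteq F^{\phi_0}+\delta\Lk(\phi_0)\in\Cc_\sigma(\Oc_0)$. Since $L_h^{\phi_0}=L_h+\langle h,\psi\rangle$, we obtain
\begin{align*}
T(F)^{-1}\,T(L_h)\,T(F)&=T(F)^{-1}\,T(F+L_h)\\
&=e^{i\langle h,\psi\rangle}\,T(H)^{-1}\,T(H+L_h)\\
&=e^{i\langle h,\psi\rangle}\,T(G)^{-1}\,T(G+L_h)\\
&=e^{i\langle h,\psi\rangle}\,T(G)^{-1}\,T(L_h)\,T(G).
\end{align*}
The first and the last equality follow from Lemma \ref{l.classical}(i) and \eqref{e.T2} with $N=0$. The second one is \eqref{e.T1}, applied to both factors. The third one follows from Lemmas \ref{l.classical}(ii) and \ref{l.retarded}. Conjugation with $T(G)$ gives \eqref{e.inner}.
\end{proof}

Note that the test function $\phi_0$ depends on $h$, whereas $D$ does not. So a single unitary induces the shift by $w(u)$ in all of $\Wc$, up to the light front $u=0$.

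\section{Absence of vacuum and Fock representations}

We now show that relation \eqref{e.inner} is incompatible with very weak forms of regularity. The plan is the same in each case. Regularity provides unitaries $Y_k$, built from sources in the strips $u\in I_k$, which leave a given vector almost invariant. We have no control over how weak these sources must be. But Lemma \ref{l.profile} allows us to choose the profile afterwards, so steep that $D$ changes the $Y_k$ by phases which do not tend to $1$. This produces too many orthogonal vectors. The phases are handled by a standard observation.

\begin{lemma}\label{l.phases}
Let $\vartheta_k\in\RR$ with $|\vartheta_k|\geq1$. Then $\Gamma\doteq\{a\in\RR:\lim_k e^{ia\vartheta_k}=1\}$ is a subgroup of $\RR$ of Lebesgue measure zero. In particular, it has uncountably many cosets.
\end{lemma}

\begin{proof}
$\Gamma$ is a Borel subgroup. If it had positive measure, it would contain a neighborhood of $0$ by the theorem of Steinhaus and hence coincide with $\RR$. Dominated convergence would then give $\sin\vartheta_k/\vartheta_k=\frac12\int_{-1}^1da\,e^{ia\vartheta_k}\to1$, which is impossible for $|\vartheta_k|\geq1$.
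\end{proof}

Let $T$ be a local system on $\Cc_\sigma(\Oc)$. We place the origin in $\Oc$ and choose $\rho$ so small that $\overline{\Oc_0}\subset\Oc$. A subscript $s$ on regions, functions and functionals denotes their image under the translation $(u,v,y)\mapsto(u+s,v-s,y)$, which acts along the $x_1$-axis. We call $T$ \emph{tame} if, for every finite dimensional subspace $\Gc\subset\Fc$ and every $\Phi\in\Hc$, the vectors $T(P)^{\pm1}\Phi$ with $P\in\Gc\cap\Cc_\sigma(\Oc)$ form a separable set. This holds trivially if $\Hc$ is separable.

\begin{proposition}\label{p.nogo}
Let $T$ be any local system on $\Cc_\sigma(\Oc)$.
\begin{itemize}
\item[(i)] $T$ is not tame.
\item[(ii)] There is some $P\in\Cc_\sigma(\Oc)$ for which $s\mapsto T(P_s)$ is discontinuous at $s=0$.
\item[(iii)] The map $h\mapsto T(L_h)$ is not continuous on $\Dc(\Oc)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Omega\in\Hc$ be a unit vector, and let $q$ be the point with $u=0$, $v=1/2$, $y=0$. The open region $\Wc$ contains all points with $-1<u<0$, $0<v<1$, $y=0$. So we can choose test functions $h_k\geq0$ with integral $1$ whose supports lie in $\Wc\cap\{u\in I_k\}$ and shrink to $q$. We put $d_k\doteq-\partial_uh_k$. For a profile as in Lemma \ref{l.profile} one has $\langle d_k,\psi\rangle=w_k'$.

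We also note a consequence of unitarity. If $Y_k$ are unitaries, $\Phi,\Phi'$ are unit vectors, and $z_k,z_k'$ are complex numbers of modulus one, then
\begin{equation}\label{e.orth}
(Y_k-z_k)\Phi\to0,\quad (Y_k-z_k')\Phi'\to0,\quad \overline{z_k}\,z'_k\not\to1\qquad\Longrightarrow\qquad\Phi\perp\Phi'.
\end{equation}
Indeed, $(\Phi,\Phi')=(Y_k\Phi,Y_k\Phi')=\overline{z_k}\,z_k'\,(\Phi,\Phi')+o(1)$.

\medskip
(i) Suppose that $T$ is tame. For each $k$ the vectors $T(L_{\lambda d_k})\Omega$, $\lambda\in\RR$, form a separable set. As $\RR$ is uncountable, there are $\lambda_k\neq\mu_k$ such that
\[
Y_k\doteq T(L_{\mu_kd_k})^{-1}\,T(L_{\lambda_kd_k})\qquad\text{satisfies}\qquad\|(Y_k-1)\Omega\|\leq1/k .
\]
Choose a profile $w$ of sign $\sigma$ according to Lemma \ref{l.profile}, with $M_k=|\lambda_k-\mu_k|^{-1}$. Then $\vartheta_k\doteq(\lambda_k-\mu_k)\,w_k'$ has modulus at least $1$. For $a\neq0$ let $F(a)$, $G(a)$ and $D(a)$ be the functionals and the unitary belonging to the profile $aw$, and put
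\[
\Omega(a)\doteq D(a)^{-1}\Omega=T(F(a))\,T(G(a))^{-1}\Omega .
\]
By \eqref{e.inner}, $D(a)Y_kD(a)^{-1}=e^{ia\vartheta_k}Y_k$. Hence
\[
\|(Y_k-e^{ia\vartheta_k})\,\Omega(a)\|=\|(Y_k-1)\Omega\|\to0 .
\]
According to \eqref{e.orth}, $\Omega(a)\perp\Omega(a')$ unless $a-a'\in\Gamma$. By Lemma \ref{l.phases}, the vectors $\Omega(a)$ thus contain an uncountable orthonormal family.

On the other hand, the replacement $w\mapsto aw$ multiplies $r_j$ by $a^{1-j}$ and $f$ by $a$. By \eqref{e.U} and \eqref{e.FG}, all $F(a)$ and $G(a)$ therefore lie in one finite dimensional subspace of $\Fc$. So the set of vectors $T(G(a))^{-1}\Omega$ has a countable dense subset $\{\Phi_n\}$. All $\Omega(a)$ lie in the closure of the countable union of the separable sets $\{T(F(a))\Phi_n:a\neq0\}$. This is a contradiction.

\medskip
(ii) Suppose that all maps $s\mapsto T(P_s)$ are continuous at $0$. We can then choose $0<s_k\leq1/k$ so small that $\widetilde h_k\doteq(h_k)_{s_k}$ still has support in $\Wc\cap\{u\in I_k\}$ and that
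\[
Y_k\doteq T(L_{h_k})^{-1}\,T(L_{\widetilde h_k})\qquad\text{satisfies}\qquad\|(Y_k-1)\Omega\|\leq1/k .
\]
Choose $w$ according to Lemma \ref{l.profile} with $M_k=1/s_k$. Then $\vartheta_k\doteq\langle\widetilde h_k-h_k,\psi\rangle=s_kw_k'$ has modulus at least $1$. After multiplying $w$ by a number outside $\Gamma$, we may assume that $e^{i\vartheta_k}\not\to1$.

For small $s\geq0$, the map $P\mapsto T(P_s)$ is a local system on $\Cc_\sigma(\Oc_0)$. Applying Proposition~\ref{p.inner} to it, we see that $D_s\doteq T(G_s)\,T(F_s)^{-1}$ satisfies \eqref{e.inner} with $\psi,\Wc$ replaced by $\psi_s,\Wc_s$. For $s=0$ this gives, as before,
\[
(Y_k-e^{i\vartheta_k})\,D_0^{-1}\Omega\to0 .
\]
For $0<s<1/2$ the point $q$ lies in the open region $\Wc_s$, where $\psi_s$ is smooth. The functions $h_k$ and $\widetilde h_k$ have support in $\Wc_s$ for large $k$, and both $\langle h_k,\psi_s\rangle$ and $\langle\widetilde h_k,\psi_s\rangle$ tend to $\psi_s(q)$. Consequently,
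\[
(Y_k-1)\,D_s^{-1}\Omega\to0 .
\]
By \eqref{e.orth}, $D_s^{-1}\Omega\perp D_0^{-1}\Omega$ for all small $s>0$. But products and inverses of continuous unitary functions are continuous, so $D_s^{-1}\Omega\to D_0^{-1}\Omega$ as $s\to0$. This is again a contradiction.

\medskip
(iii) The supports of the $d_k$ lie in the compact set $\Kc\subset\Oc$, so there are $\lambda_k>0$ with $\lambda_kd_k\to0$ in $\Dc(\Oc)$. If the map were continuous, $Y_k\doteq T(L_{\lambda_kd_k})$ would tend strongly to $1$. By Lemmas \ref{l.profile} and \ref{l.phases} there is a profile for which $e^{i\lambda_kw_k'}\not\to1$. Yet $e^{i\lambda_kw_k'}\,Y_k=DY_kD^{-1}$ would also tend strongly to $1$, which is impossible.
\end{proof}

Combining this proposition with Lemma \ref{l.reduction}, we obtain the main result.

\begin{theorem}\label{t.main}
Let $d\geq2$, let $\Lc$ be any Lagrangian of the form \eqref{e.L}, and let $\pi$ be any representation of $\fA_\Lc$ on a Hilbert space $\Hc$.
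\begin{itemize}
\item[(i)] $\Hc$ is not separable. In fact, no local algebra $\fA_\Lc(\Oc_1)$, where $\Oc_1$ has interior points, has a representation on a separable Hilbert space.
\item[(ii)] There are $P,Q\in\Fc$ for which $\lambda\mapsto\pi(S(P+\lambda Q))$, $\lambda\in\RR$, is discontinuous.
\item[(iii)] For every spacelike vector $x$ there is a unitary $A\in\fA_\Lc$ for which $s\mapsto\pi(\alpha_{sx}(A))$, $s\in\RR$, is discontinuous.
\item[(iv)] If $\Lc=\Lc_0$, the map $g\mapsto\pi(S(L_g))$ is not continuous on $\Dc(\Mc)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $\Oc$ is a sufficiently small double cone around an interior point of $\Oc_1$, the function $\chi$ in \eqref{e.B} can be chosen with support in $\Oc_1$. The proof of Lemma \ref{l.reduction}(i) then involves only elements of $\fA_\Lc(\Oc_1)$. A separable representation of this algebra would thus give a tame local system, contrary to Proposition \ref{p.nogo}(i).

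(ii) Suppose that all these maps are continuous. For $Q_1,\dots,Q_n\in\Fc$ and $\Phi\in\Hc$, the vectors $\pi(S_B(\sum_i\lambda_iQ_i))^{\pm1}\Phi$ then depend continuously on each $\lambda_i$ separately. Approximating one variable after the other, one sees that they lie in the closure of their values at rational points. So the local system of Lemma \ref{l.reduction} would be tame.

(iii) Choose Lorentz coordinates in which $x$ points along the $x_1$-axis. By Proposition~\ref{p.nogo}(ii) and Lemma \ref{l.reduction}(ii), one can take $A=S_B(P)$ for a suitable $P$.

(iv) This follows from Proposition \ref{p.nogo}(iii) and Lemma \ref{l.reduction}(iii).
\end{proof}

By definition \cite[Sec.~3.2]{BF19}, a vacuum state $\omega$ is Poincar\'e invariant and has continuous correlation functions $x\mapsto\omega(A_1\alpha_x(A_2))$. For $\Lc=\Lc_0$, the Weyl operators are
\begin{equation}\label{e.Weyl}
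W(g)=e^{(i/2)\langle g,\Delta_Dg\rangle}\,S(L_g),\qquad g\in\Dc(\Mc),
\end{equation}
where $\Delta_D$ is the mean of the retarded and advanced propagators \cite[Sec.~4]{BF19}. The two questions recalled in the introduction are answered as follows.

\begin{corollary}\label{c.main}
Let $d\geq2$.
\begin{itemize}
\item[(i)] For no Lagrangian \eqref{e.L} does $\fA_\Lc$ have a vacuum state. More generally, it has no representation in which the spatial translations are implemented by a continuous unitary group. This excludes all positive energy representations, as well as all spatially homogeneous equilibrium states with continuous correlation functions.
\item[(ii)] The Fock representation of the Weyl operators ($m>0$, or $m=0$ and $d>2$) does not extend to $\fA_{\Lc_0}$. Neither does any multiple of it, nor any representation which is locally normal with respect to it.
\end{itemize}
\end{corollary}

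\begin{proof}
The first part follows from Theorem \ref{t.main}(iii), since an invariant state with continuous correlation functions gives a continuous unitary implementation in its GNS representation. For the second part, recall that $g\mapsto W(g)$ is continuous in the Fock representation. A convergent sequence of test functions has its supports in a fixed bounded region, and normal representations preserve the strong convergence of bounded sequences. So this continuity holds in all representations mentioned, and Theorem \ref{t.main}(iv) applies.
\end{proof}

\noindent
\textbf{Remark:} Since either sign $\sigma$ may be used, the proofs of the theorem and its corollary survive two natural restrictions of the framework.

If $V$ has degree at most four and $\sigma=+$, only functionals of degree at most four occur. So it does not help to confine oneself to interactions which are renormalizable in $d=4$, or super-renormalizable in $d=2,3$.

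If $V$ is convex and $\sigma=-$, every scattering operator which occurs belongs to a perturbation whose total potential, such as $(1-\chi)V+U$, is convex at every point. So it does not help either to retain only these stable perturbations and the relations among them.

We also note that the non-linear couplings in $F(a)$ and $G(a)$ tend to $0$ in $\Dc(\Mc)$ as $a\to\infty$. They can therefore be taken as weak as one likes.

\section{Non-degenerate perturbations}

The preceding argument uses perturbations which switch off the leading term of the potential. One may try to save the framework by excluding them. Let $V$ have degree $n\geq3$, and let $\Fc_V\subset\Fc$ be the set of functionals whose potential $U$ satisfies
\[
V(z)+U(x,z)=\sum_{j=0}^na_j(x)\,z^j,\qquad a_n(x)\neq0\ \text{ for all }x\in\Mc .
\]
This set is Poincar\'e invariant and contains all functionals of degree less than $n$. It is also stable under the maps $\beta_{\phi_0}(P)\doteq P^{\phi_0}+\delta\Lc(\phi_0)$, which define an action of the additive group $\Dc(\Mc)$. Let $\fA_\Lc^{\,\mathrm{nd}}$ be defined like $\fA_\Lc$, with generators $S(P)$, $P\in\Fc_V$, and with all those relations which involve only these generators. This algebra does have vacuum states, but for a trivial reason.

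\begin{proposition}\label{p.free}
Let $d\geq2$ and let $\mu>0$ be arbitrary. There is an irreducible, Poincar\'e covariant representation $\pi$ of $\fA^{\,\mathrm{nd}}_\Lc$ on the Fock space of the free field of mass $\mu$ in which the $\pi(S(L_g))$ are, up to phase factors, the Weyl operators of that field. In particular, the Fock vacuum defines a vacuum state on $\fA_\Lc^{\,\mathrm{nd}}$.
\end{proposition}

\begin{proof}
For $P\in\Fc_V$, the function $-a_{n-1}/(n\,a_n)$ is smooth. Outside $\supp P$ it is equal to a constant $z_0$ fixed by $V$. Let $\phi_P\doteq-a_{n-1}/(n\,a_n)-z_0\in\Dc(\Mc)$. Since $n\geq3$, the map $\beta_{\phi_0}$ leaves $a_n$ unchanged and replaces $a_{n-1}$ by $a_{n-1}+n\,a_n\phi_0$. So it replaces $\phi_P$ by $\phi_P-\phi_0$, and
\[
\widehat P\doteq\beta_{\phi_P}(P)
\]
is constant on the orbits of $\beta$. Let $\ell(P)$ be the part of $\widehat P$ of degree at most one in the field. The map $\ell$ is Poincar\'e covariant, and $\ell(P)=P$ for affine $P$.

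Apart from the constant term of $P$, the functional $\ell(P)$ is the integral of a density which at each point $x$ depends only on the germ of the potential of $P$ at $x$. Thus if $P$ and $Q$ have disjoint supports and $N$, $P+N$, $Q+N$, $P+Q+N$ belong to $\Fc_V$, then
\[
\ell(P+Q+N)=P'+Q'+\ell(N),\qquad P'\doteq\ell(P+N)-\ell(N),\qquad Q'\doteq\ell(Q+N)-\ell(N),
\]
with $\supp P'\subset\supp P$ and $\supp Q'\subset\supp Q$.

On the Fock space for mass $\mu$, define unitaries for affine functionals in accordance with \eqref{e.Weyl},
\[
S_\mu(c+L_g)\doteq e^{ic-(i/2)\langle g,\Delta_Dg\rangle}\,W(g).
\]
They are Poincar\'e covariant and act irreducibly. They also satisfy the factorization relation: by the Weyl relations, its two sides for $P'=L_g$, $Q'=L_h$ differ by the factor $e^{i\langle g,\Delta_Ah\rangle}$, where $\Delta_A$ is the advanced propagator, and this factor equals $1$ if $L_g$ succeeds $L_h$.

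We put $\pi(S(P))\doteq S_\mu(\ell(P))$. By the preceding observations these operators satisfy the factorization relation. They satisfy the dynamical relation, with $\pi(S(\delta\Lc(\phi_0)))=1$, because $\ell\circ\beta_{\phi_0}=\ell$ and $\ell(0)=0$.
\end{proof}

\section{Conclusions}

We have settled the existence problem for vacuum states and for Fock representations of the dynamical C*-algebras of a scalar field. These algebras have no such representations, even for the free Lagrangian and even in two and three dimensions, where interacting models are known to exist. So the Fock representation constructed in \cite{BF21} for quadratic perturbations cannot be extended to the quartic ones. The obstruction is unrelated to ultraviolet divergences. It is also invisible in expansions in the coupling constants, since the singular shifts grow like inverse powers of the couplings.

Our results therefore have no bearing on the existence of the $\phi^4$ theory in four dimensions. They show that this question cannot be decided by looking for vacuum states on $\fA_\Lc$, where there never are any. Nor can it be decided by the existence of vacuum states on the algebra of non-degenerate perturbations, where there always are some. A viable version of the algebraic program has to restrict the way in which interactions are switched off, so as to exclude pairs such as \eqref{e.FG}. In view of Proposition \ref{p.free}, it must then ensure by further conditions that the Lagrangian really governs the dynamics.

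Two smaller questions are not answered here. One concerns the algebra generated by the functionals of degree at most three, to which our construction does not apply. The other is whether the time translations alone can act continuously in some non-separable representation.

\appendix
\section*{Appendix}

In this appendix we prove Lemma \ref{l.profile}. The profiles are obtained by rounding off the corners of a polygon. The height of its $n$-th corner grows exponentially with $n$, whereas the distance between corners decreases only like a power. Arbitrarily steep slopes on $I_k$ are achieved by placing sufficiently many corners to the left of this interval.

Choose integers $1=n_1<n_2<\dots$ with $n_{k+1}\geq2^{k+3}$ and $2^{\,n_{k+1}-1}\geq M_k$, and put
\[
\tau_n\doteq-\frac1n-2^{-k}\quad\text{for }n_k\leq n<n_{k+1},\qquad \varepsilon_n\doteq\frac1{24n^2},\qquad E_n\doteq[\tau_n-\varepsilon_n,\,\tau_n+\varepsilon_n].
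\]
The points $\tau_n$ increase from $-3/2$ to $0$, and the distance from $\tau_n$ to its neighbors lies between $1/(2n^2)$ and $3/2$. The intervals $E_n$ are thus disjoint subsets of $(-2,0)$. For $n=n_{k+1}-1$ we have
\[
\tau_n+\varepsilon_n<-2^{-k},\qquad \tau_{n+1}-\varepsilon_{n+1}>-\frac2{n_{k+1}}-2^{-k-1}\geq-\frac34\,2^{-k},
\]
so $I_k$ lies between $E_n$ and $E_{n+1}$.

Let $w_0$ be the continuous function on $(-\infty,0)$ which is constant on $(-\infty,\tau_1]$, affine on each interval $[\tau_n,\tau_{n+1}]$, and fixed as follows.
\begin{itemize}
\item If $\sigma=+$, then $w_0(\tau_1)=1$ and the slope on $[\tau_n,\tau_{n+1}]$ is $2^n$.
\item If $\sigma=-$, then $w_0(\tau_n)=(-2)^n$.
\end{itemize}
In both cases the modulus of the slope on $[\tau_n,\tau_{n+1}]$ lies between $2^n$ and $6n^22^n$. The jump $\gamma_n$ of the slope at $\tau_n$ has the sign of $\sigma\,w_0(\tau_n)$, and $|\gamma_n|\leq12n^22^n$. Moreover,
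\begin{equation}
|w_0(\tau)|\geq\frac{2^n}{8n^2}\qquad\text{if }|\tau-\tau_n|\leq2\varepsilon_n. \tag{A.1}
\end{equation}
Indeed, for $\sigma=-$ the left hand side is at least $2^n-12n^22^n\varepsilon_n=2^{n-1}$. For $\sigma=+$ it is at least $1$ if $n=1$, and at least $2^{n-1}\big(1/(2n^2)-2\varepsilon_n\big)$ if $n\geq2$.

Let $\delta\geq0$ be an even test function with support in $(-1,1)$ and integral $1$, and let $\delta_n(\tau)\doteq\varepsilon_n^{-1}\delta(\tau/\varepsilon_n)$. We put $w\doteq w_0*\delta_n$ on $E_n$, and $w\doteq w_0$ outside these intervals. Since convolution with $\delta_n$ reproduces affine functions, $w$ is smooth. Its derivative on $I_k$ is constant and has modulus at least $2^{\,n_{k+1}-1}\geq M_k$. Its second derivative vanishes outside the intervals $E_n$ and is equal to $\gamma_n\,\delta_n(\tau-\tau_n)$ on $E_n$. By (A.1), $w$ has on $E_n$ the sign of $w_0(\tau_n)$. This proves property (a) of a profile.

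Turning to property (b), we have on $E_n$ the bounds
\begin{equation}
|w|\geq\frac{2^n}{8n^2},\qquad |w^{(l)}|\leq C_l\,n^{2l}\,2^n\quad\text{for }l\geq1, \tag{A.2}
\end{equation}
with constants $C_l$ not depending on $n$. Any given derivative of $w''/w^j$ is a finite linear combination of terms
\[
w^{(l_1)}\cdots w^{(l_r)}\,/\,w^{\,j+r-1},\qquad l_1,\dots,l_r\geq1 .
\]
According to (A.2), it is bounded on $E_n$ by $2^{-(j-1)n}$ times a polynomial in $n$, and it vanishes between these intervals. So for $j\geq2$ the function $w''/w^j$ and all its derivatives tend to $0$ as $\tau\nearrow0$. Its extension by $0$ is therefore smooth on $\RR$, which completes the proof. \qed

\end{document}
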